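# Dense Periodic Windows in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Surveys of random time-delay neural networks led to the conjecture that chaos persists on open sets of parameters once the dimension and the number of parameters are large. We prove that typical wide networks behave in the opposite way. Fix any dimension $d\ge2$, any gain, and any open set of initial conditions. With probability tending to one as the number of neurons grows, the sampled weights have a neighborhood in which an open and dense set of networks possess an attracting cycle whose basin meets the given set. Generic networks there have infinitely many such cycles. Thus persistent chaos of every degree has vanishing probability, although orbits that are unstable in all $d$ directions survive throughout the neighborhood.

---

An experimenter who finds chaos at one setting of an apparatus usually finds it at the next. A mathematician who perturbs a chaotic map often finds a stable cycle. For the quadratic family both are right: chaotic parameters have positive measure [1], yet periodic windows are dense [2]. One may hope that dense windows are an artifact of low dimension, since a large system must lose many instabilities before it can become periodic.

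Albers, Sprott, and Crutchfield [3] made this hope precise. In a Monte Carlo survey of random neural networks, extending Ref. [4], they saw windows become rare as the dimension grew. They conjectured that, given enough dimensions and parameters, chaos persists on open parameter sets for a large set of gains. They also noted that this requires windows not to be dense. To our knowledge the conjecture has remained open. Later work on random networks treats other questions, such as Li–Yorke chaos in one dimension [5] and the Lyapunov spectrum of fully connected networks [6].

Here we refute the conjecture as a statement about typical networks, in the ensemble for which it was posed. In every dimension $d\ge2$ and at every fixed gain, windows are dense around almost all sufficiently wide networks. Moreover, their cycles attract initial conditions from any open set prescribed in advance.

This supports the picture of Barreto, Hunt, Grebogi, and Yorke [7], who conjectured that windows are dense near a fragile attractor when there are at least as many parameters as positive exponents. The known theorems on abundant sinks do not decide the matter. They assume a sectionally dissipative saddle with a tangency [8], allow arbitrary $C^1$ perturbations [9], or concern generic families in specially constructed open sets of maps [10]. We must find the mechanism inside a randomly drawn map and activate it using only that map's weights.

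The networks are

$$x_t=f(X_t)=\beta_0+\sum_{i=1}^n\beta_i\tanh h_i(X_t),\qquad h_i(X)=s(\omega_{i0}+\omega_i\cdot X),\tag{1}$$

where $X_t=(x_{t-1},\dots,x_{t-d})$ and $\omega_i=(\omega_{i1},\dots,\omega_{id})$. Write $F$ for the map $X_t\mapsto X_{t+1}$. The $\omega_{ij}$ are independent standard Gaussians. We fix any $\beta$ with $|\beta_0|\le2$, $0\le\beta_i\le2$ for $i\ge1$, and $\sum_{i\ge1}\beta_i^2=n$. All estimates are uniform in $\beta$. The rescaled uniform weights of Ref. [3] meet these conditions with probability tending to one, because their rescaling factor tends to $\sqrt3$.

**Definition 1 (Persistent Chaos on $\mathcal O$).** *Let $\mathcal O\subset\mathbb R^d$ be nonempty and open. A network has degree-$p$ persistent chaos on $\mathcal O$ if, for all weights in some neighborhood of its own, almost every initial condition in $\mathcal O$ has at least $p\ge1$ positive Lyapunov exponents.*

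This is the definition of Ref. [3], with "almost every" to make it as easy to satisfy as possible. The survey drew its initial conditions from $\mathcal O=(-1,1)^d$.

The mechanism that destroys persistence has four parts. First, a wide network is so rough that every short segment carries a copy of any prescribed polynomial shape. Second, an orbit can therefore be steered from $\mathcal O$ so that it meets the same shape at every step. Third, the tube around this orbit contains a weakly expanding set with $d$ kinds of exact tangency. Fourth, a long cycle through all $d$ tangencies can be tuned to have a nilpotent Jacobian.

We borrow several ideas. Windows are organized around nilpotent cycles in Ref. [7]. The weakly expanding set is a blender [11] of repelling type [12]. The large-slope limit is anti-integrable in the sense of Ref. [13], and the steering resembles a Schmidt game [14].

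We now fix the constants. For a large $K=K(d)$ define

$$\sum_{j=1}^{d-1}b_jZ^j=Z\prod_{i=1}^{d-2}(Z+K^{-2i}),\qquad \sum_{j=1}^{d}a_jZ^j=(1-Z)\sum_{j=1}^{d-1}b_jZ^j .$$

Then $b_{d-1}=1$, $b_1\ne0$, and $\sum_{j<d-1}b_j\le1/K$. Put $K_k=K^{2(k-d)+1}$. The circle $|Z|=K_k$ encloses $k$ roots of the second polynomial, and on it one term of each linear factor dominates by a factor of at least $K$. Hence

$$\sum_{j\ne k}|a_j|K_k^{\,j-k}\le|a_k|/10,\qquad 1\le k\le d.\tag{2}$$

Next choose $\eta$ small in terms of $d$ and $K$. Constants in $O(1/K)$ depend only on $d$, and those in $O(\eta)$ also on $K$. By the Weierstrass theorem there is a polynomial $P$ with $P(0)=0$ that is within $\eta$, in $C^2$, of

- $z-c$ on $|z-c|\le8$, for each $c\in\{-20,0,20\}$;
- $\frac12(z-40)^2$ on $|z-40|\le8$.

Let $\nu$ be its degree. Put $\gamma=10^{-3}$, choose $\epsilon>0$ small in terms of $d$ and $\nu$, and set

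$$R=n^{1/2},\qquad\lambda=n^{1/4},\qquad\mu=n^{-\epsilon},\qquad\kappa=(\nu+4)^2\epsilon .$$

Finally, take $n$ large. The signs $\lesssim$ and $\approx$ ignore fixed powers of $\log n$. *Negligible* means smaller than every power of $n$.

Let $\mathcal S=\{\mu R/2\le|X|\le R/\mu\}$. A segment in $\mathcal S$ is *admissible* if it is parallel to a coordinate axis and at distance at least $\mu R/2$ from that axis. Neuron $i$ is *eligible* if $\beta_i\ge1/2$ and $|\omega_{i1}|\ge\mu^3$. Fix $X_*\in\mathcal O$.

**Lemma 1 (Roughness).** *There is an open set $\mathcal V$ of weights $\omega$, of probability tending to one, on which $\max|\omega_{ij}|\lesssim1$ and the following hold.*

*(i) $|f|\lesssim R$ on $|X|\le R/\mu$. For $X,Y\in\mathcal S$,*
$$|f(X)-f(Y)|\lesssim R\big(\angle(X,Y)+1/(\mu R)\big)^{1/2}.$$

*(ii) For $X\in\mathcal S$, the derivatives of orders $1$ to $\nu+1$ of $(c,w)\mapsto f(cX+w)$ are at most $\lambda/\mu$ on $|c-1|\le\frac12$, $|w|\le1$.*

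*(iii) On an admissible segment subtending an angle $\varphi\ge n^\gamma/R$ at the origin, $f$ oscillates by $\gtrsim R\varphi^{1/2}$.*

*(iv) Take an admissible segment of length $n^\gamma$ with endpoint $X$. Let $Q$ be a polynomial of degree at most $\nu$, with coefficients at most $\mu$ in modulus, that is constant along lines parallel to $X$. Then the segment has a point $Y$ such that, within distance $n^{-2\kappa}$ of $Y$, the derivatives of $f$ of orders $1$ to $\nu$ differ by at most $\lambda n^{-\kappa}$ from those of $\lambda Q$ at $0$.*

*(v) An admissible segment of length $n^{8\gamma}$ parallel to $e_1$ meets $\{h_i=0\}$ for at least $Rn^{7\gamma}$ eligible neurons. Each $X\in\mathcal S$ has $|h_i(X)|\le2n^{3\gamma}$ for at most $Rn^{3\gamma}/\mu^2$ neurons.*

*(vi) $|f(X_*)|$, $|\partial_1f(X_*)|$, and $|f(\pm Re_1)|$ are $\gtrsim R$. Within unit distance of $X_*$, the first two derivatives of $f$ are $\lesssim R$.*

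*Proof.* Condition on $\max|\omega_{ij}|\le\log n$. This changes probabilities negligibly and leaves the neurons independent and symmetric. All Lipschitz constants are now polynomial in $n$. It therefore suffices to prove (i)–(v) on a net of points, segments, and polynomials of polynomial size, with negligible failure probability for each element.

Let $\psi$ be an odd function of one neuron's weights. Suppose $|\psi|\lesssim1$ and $\psi$ is negligible outside a set of probability $\mathsf p\ge1/n$. Bernstein's inequality gives, except with negligible probability,

$$\Big|\sum_i\beta_i\psi(\omega_{i0},\omega_i)\Big|\lesssim(n\mathsf p)^{1/2}.$$

For $X\in\mathcal S$, the slab $\{|\omega_i\cdot X|\le\log^2n\}$ has probability $\lesssim1/|X|$. Outside it, up to negligible errors, $\tanh h_i(X)$ equals $\operatorname{sign}(\omega_i\cdot X)$ and has zero derivatives. The signs at $X$ and $Y$ differ with probability $\angle(X,Y)/\pi$. These facts give (i), (ii), and the upper bounds in (vi). They also show that $f(X)=\sum_i\beta_i\operatorname{sign}(\omega_i\cdot X)+O(\lambda/\mu)$. The lower bounds in (vi) follow from the central limit theorem, with threshold $R/\log n$.

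For (iii), cut the segment into $\lceil\log^2n\rceil$ pieces of equal angle. Each hyperplane $\omega_i^\perp$ crosses at most one piece. Given the $\omega_i$ up to sign, the increments of the sign sum across the pieces are thus independent Rademacher sums. By Chernoff's bound their variances are $\gtrsim n\varphi$. By the Paley–Zygmund inequality, each exceeds half its standard deviation in modulus with probability at least $3/16$. So one of them does, except with negligible probability.

For (iv), place $\lfloor n^{\gamma/10}\rfloor$ equally spaced points on the segment. At such a point $Y$, a neuron's derivatives in the directions of $Y^\perp$ form the vector

$$J=\big(s^{|\mathbf m|}(\omega_i^\perp)^{\mathbf m}\tanh^{(|\mathbf m|)}h_i(Y)\big)_{1\le|\mathbf m|\le\nu},$$

where $\omega_i^\perp$ now denotes the component of $\omega_i$ in $Y^\perp$. This component is independent of $h_i(Y)$, which is centered Gaussian with standard deviation of order $|Y|$. Distinct monomials are linearly independent. Hence the covariance of $J$ has all its eigenvalues of order $1/|Y|$.

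The slabs of two points $Y,Y'$ intersect in probability $\lesssim1/(|Y|\operatorname{dist}(Y',\mathbb RY))$, and this distance is $\gtrsim\mu^2n^{0.9\gamma}$. So the part of the slab of $Y$ shared with any other slab has probability at most $n^{-\gamma/2}/|Y|$. By Bernstein's bound it contributes $o(\lambda n^{-\kappa})$ to $\sum\beta_iJ$.

Remove the shared parts and condition on which neurons lie in each remaining slab. The sums $\sum\beta_iJ$ at the different points become independent. Each has independent centered terms and, by Chernoff's bound, a covariance of order $n/|Y|$.

For such a sum with covariance $\Sigma$ and terms $U_i$, the probability of a convex set differs from its Gaussian value by at most $C\sum_i\mathbb E|\Sigma^{-1/2}U_i|^3$, where $C$ depends only on the dimension [15]. Here that error is at most $n^{-1/5}$. The target has norm $O(\lambda\mu)$, which is less than a standard deviation. Hence, for small $\epsilon$, each sum lands within $\mu\lambda n^{-\kappa}$ of the target with probability at least $n^{-\gamma/20}$. All of them miss with negligible probability.

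By (ii), derivatives of $f$ involving the direction $Y/|Y|$ are $O(\lambda/(\mu|Y|))$. Those of $\lambda Q$ are $O(\lambda n^{-1/3})$. Item (ii) also extends the match to the ball around $Y$. This proves (iv).

For (v), at least $3n/16$ neurons have $\beta_i\ge1/2$. Such a neuron has $\omega_{i1}\in[\mu^3,2\mu^3]$ with probability $\gtrsim\mu^3$. Given this, its hyperplane crosses the segment with probability $\gtrsim\mu^4n^{8\gamma}/R$. Also, $|h_i(X)|\le2n^{3\gamma}$ has probability $O(n^{3\gamma}/(\mu R))$. Chernoff's bound gives both counts.

The same arguments work with a factor of two to spare in every length and threshold. The conclusions therefore survive a small change of $\omega$, and $\mathcal V$ can be taken open. ∎

To describe the neighborhood of an orbit, let $\bar x$ be a reference sequence with $\mu R\le|\bar x_t|\lesssim R$. Put $r=\mu^{\nu+5}/R$ and $\Lambda=\lambda\mu^{\nu^2+5\nu-3}$, so that $n^{1/5}\le\Lambda\le\lambda$. Introduce coordinates

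$$x_t=\bar x_t(1+\Lambda r\rho_t),\qquad\zeta_t=\Lambda(\rho_t-\rho_{t-1}),\qquad W_t=(\zeta_{t-1},\dots,\zeta_{t-d+1},\rho_{t-1}).$$

Then

$$X_t=(1+\Lambda r\rho_{t-1})\bar X_t+w,\qquad w_j=-r\bar x_{t-j}\sum_{i<j}\zeta_{t-i}.\tag{3}$$

Equation (1) becomes

$$\rho_t=g_t(W_t):=\frac{f(X_t)-\bar x_t}{\Lambda r\bar x_t}.$$

Write $z_t=\sum_jb_j\zeta_{t-j}$ and $M=\lceil n^{3\gamma}\rceil$.

**Definition 2 (Good and Marked Times).** *An orbit $\bar x$ is good at time $t$ if*

$$\|g_t(W_t)-P(z_t)\|_{C^2}\le\eta\quad\text{on }|W_t|_\infty\le100.\tag{4}$$

*Time $\tau$ is marked by an eligible neuron $i$ if $|h_i(\bar X_\tau)|\le n^{2\gamma}$, while $|h_i(\bar X_t)|\ge n^{3\gamma}$ at all other times $t\in[\tau-M,\tau+2n]$.*

A marking neuron will serve as a control that acts, for a long stretch of time, at only one step.

**Lemma 2 (Steering).** *For $\omega\in\mathcal V$, uncountably many initial conditions $X_*+\sigma e_1\in\mathcal O$ have orbits with these properties: $\mu R\le|x_t|\lesssim R$ for all $t\ge1$; every $t\ge d+2$ is good; and every time $3nl+j(M+1)$, with $l\ge1$ and $1\le j\le d$, is marked.*

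*Proof.* We construct nested closed intervals $I$ of values of $\sigma$. Call $X_t$ *flat* on $I$ if one coordinate, the *moving* one, has nonzero $\sigma$-derivative and the derivatives of the others are at most $n^{-1/5}$ times as large. For $u\ge t$ let $D_u$ be the oscillation of $x_u/R$ on $I$. Let $RD_{t-1}$ be the oscillation of the moving coordinate of $X_t$. We maintain two times $t$ and $T\ge t-1$ such that, on $I$:

- (a) $X_t$ is flat, and all goodness and marking requirements at earlier times are met;
- (b) $|x_u|\ge\mu R$ for $1\le u\le T$, and $D_u\le\mu^{3/2}$ for $t-1\le u<T$;
- (c) $D_T\ge\mu^{3/2}$ and $D_{t-1}\ge n^{10\gamma}/R$.

*The start.* Take $X_1=X_*+\sigma e_1$ and $I=[0,(\log n)^{-C}]$ with $C$ large. By (vi), $|x_1|\approx|x_1'|\approx R$. The state $X_2$ is nearly parallel to $e_1$, so (i) and (vi) give $|x_2|\approx R$. Item (ii) bounds both $\nabla f(X_2)$ and $X_2\cdot\nabla f(X_2)$. It follows that $|\partial_1f(X_2)|\lesssim\lambda/(\mu R)$ and $|x_2'|\lesssim\lambda/\mu$. Thus $X_3$ is flat with moving coordinate $x_1$, and (a)–(c) hold with $t=3$, $T=2$. In all later states the moving coordinate is the first one.

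*Propagation of oscillations.* Let $\theta_u$ be the sine of the angle between $X_u$ and the axis of its moving coordinate. Put $\Gamma_u=\theta_uR/|X_u|$. For $t\le u\le T+1$ we have $\theta_u\gtrsim\mu$ and $\mu\lesssim\Gamma_u\le1/\mu$. Also $\Gamma_3\gtrsim1$.

For $u>t$ we further have $\theta_u\Gamma_{u-1}\gtrsim\mu$. This is clear if $u=4$ or $\theta_{u-1}\ge1/2$. Otherwise $|x_{u-2}|\ge|X_{u-1}|/2$, so $\theta_u\gtrsim|X_{u-1}|/R$, and the product is $\gtrsim\theta_{u-1}$.

Assume (a), (b), and $D_{t-1}\ge n^{2\gamma}/R$. We claim that

$$D_u\approx(\Gamma_uD_{u-1})^{1/2}\tag{5}$$

for $t\le u\le T$, and also for $u=T+1$ if $D_T\le\mu^{3/2}$.

In this range $\Gamma_u$ is constant on $I$ up to a factor of two. Suppose the nonmoving coordinates of $X_u$ oscillate by at most $\mu^{1/3}\theta_uD_{u-1}R$. Then $X_u(I)$ follows an admissible segment subtending an angle $\approx\Gamma_uD_{u-1}$, with an angular error $O(\mu^{1/3})$ times as large. Items (i) and (iii) give Eq. (5).

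The supposition holds for $u=t$ by flatness. For $u>t$, induction shows that the nonmoving coordinates oscillate by at most $RD_{u-2}$, and

$$D_{u-2}\approx D_{u-1}^2/\Gamma_{u-1}\lesssim\mu^{1/2}\theta_uD_{u-1}.$$

This proves the claim. Iterating it gives

$$D_u\approx H_u\,D_{t-1}^{\,2^{-(u-t+1)}},\qquad\mu\lesssim H_u\lesssim1/\mu.\tag{6}$$

The same $H_u$ serves for every subinterval with $D_{t-1}\ge n^{2\gamma}/R$.

*The coarse move.* This move advances $T$. It applies when $\mu^{5/3}\le D_T\le\mu^{3/2}$ and $D_{t-1}\ge n^{9\gamma}/R$. Equation (6) then gives $2^{-(T-t+1)}\ge\epsilon/2$, so $T-t$ is bounded independently of $n$.

By (i) and (vi), $|f|\gtrsim R$ at points of $\mathcal S$ within an angle $(\log n)^{-C}$ of $\pm e_1$. If $X_{T+1}(I)$ lies in this cone, keep $I$. Equation (5) gives $D_{T+1}\gtrsim\mu^{4/3}$.

Otherwise $\Gamma_{T+1}\gtrsim1$, so $D_{T+1}\gtrsim\mu^{5/6}$. Pass to a subinterval on which $x_{T+1}$ covers exactly the quarter of its range farthest from zero. There $|x_{T+1}|\ge\mu R$. By Eq. (6) and the bound on $T-t$, this reduces $D_{t-1}$ by at most a power of $\log n$.

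In either case replace $T$ by $T+1$. Now $D_T\gtrsim\mu^{4/3}$.

*The fine move.* This move advances $t$. It applies when $n^{9\gamma}/R\le D_{t-1}\le n^{10\gamma}/R$ and $D_T\ge\mu^{3/2}$. Equation (6) then gives $2^{-(T-t)}\le11\epsilon$, so in particular $T>t$. The arc $X_t(I)$ lies within $n^{10\gamma-1/5}$ of an admissible segment of length at least $n^{9\gamma}$.

At most $d$ earlier marking neurons need to be avoided. Each of their slabs $|h_i|\le2n^{3\gamma}$ removes a length $O(n^{3\gamma}/\mu^3)$, so a subsegment of length $n^{8\gamma}$ remains. Choose in it a piece of length $n^\gamma$.

If $t$ is to be marked, choose the piece as follows. By (v), some eligible neuron crosses the subsegment and stays outside its slab at the preceding $M$ states, because $MRn^{3\gamma}/\mu^2<Rn^{7\gamma}$. Take a piece containing its crossing point.

For $t\ge d+2$ apply (iv) with

$$Q(w)=\lambda^{-1}\Lambda r\bar x_t\,P\Big(\sum_{j<d}\frac{b_j}{r}\Big(\frac{w_j}{\bar x_{t-j}}-\frac{w_{j+1}}{\bar x_{t-j-1}}\Big)\Big),$$

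where the $\bar x$'s are evaluated at the endpoint of the piece. This polynomial is constant along $\bar X_t$, and its coefficients are $\lesssim\mu^2$. Along the piece they change by at most $n^{-1/5}$. Keep the part of $I$ on which the moving coordinate is within $n^{-2\kappa}/2$ of that of $Y$.

Every orbit that remains is good at time $t$. Indeed, in Eq. (3) we have $|w|\lesssim\mu^{\nu+5}$, and the denominator of $g_t$ is at least $\lambda\mu^{\nu^2+6\nu+3}$ in modulus. There are three errors in Eq. (4):

- the mismatch of derivatives contributes $O(n^{-\kappa}\mu^{-\nu^2-6\nu-3})$;
- Taylor's remainder contributes $\lesssim\mu$, by (ii);
- the dependence on $\rho_{t-1}$ contributes $O(\lambda/(\mu^2R))$, again by (ii).

All three tend to zero.

For $3\le t\le d+1$ use instead a linear $Q$, whose gradient is $\mu$ times the projection of the moving direction onto $\bar X_t^\perp$. In both cases the derivative of $f$ in the moving direction is at least $\lambda n^{-\kappa}$ in modulus. Together with (ii), this makes $X_{t+1}$ flat and gives $D_t\ge n^{-1/4-4\kappa}$.

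Before the move, Eq. (5) gave $D_t\lesssim\mu^{-1/2}n^{-1/4+5\gamma}$. So $D_t$ has fallen by a factor of at most $n^{6\gamma}$. By Eq. (5), $D_T$ has fallen by a factor $\lesssim n^{66\gamma\epsilon}$, which is less than $\mu^{-1/10}$. Replace $t$ by $t+1$.

*The induction.* Shrink $I$ continuously until one inequality in (c) becomes an equality, and make the corresponding move. If the other inequality then fails, make the other move at once. The bounds above show that it applies and that both inequalities hold afterward.

Since $T-t$ stays bounded, both times tend to infinity. At unmarked times the fine move offers two disjoint choices, so the nested intervals yield uncountably many points. ∎

We now work in the tube around one such orbit $\bar x$. It is bounded, so there are arbitrarily large multiples $t_1<t_2$ of $3n$ with $\bar X_{t_1}$ and $\bar X_{t_2}$ as close as we please. Repeat $\bar x_{t_1},\dots,\bar x_{t_2-1}$ periodically and use this as the reference sequence. Equation (4) then holds for all $t\in\mathbb Z$, with $3\eta$ in place of $\eta$, for all weights close enough to $\omega$.

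Using fixed cutoff functions, extend the four branches of $g_t$ to all of $\mathbb R^d$. This gives functions $g_t^c$, for $c\in\{0,\pm20\}$, and $g_t^*$. They are within $O(\eta)$ in $C^2$ of $z_t-c$ and $\frac12(z_t-40)^2$, respectively. They equal $g_t$ where $|W_t|_\infty\le90$ and $z_t$ is within $7$ of $c$ or of $40$.

An *itinerary* assigns a branch $c_t$ to each *regular* time and a number $y\in[39,41]$ to each *special* time. Special times are at least $n$ apart. The *orbit* of the itinerary is the bounded solution of

$$\rho_t=g_t^{c_t}(W_t)\ \text{ at regular times},\qquad z_\tau=y\ \text{ at special times}.$$

Because $b_{d-1}=1$, each equation determines $W_t$ from $W_{t+1}$. Denote differences between two sequences by dots, and put

$$S_t=4\max_{1\le j<d}2^{-(d-1-j)/d}\,|\dot\zeta_{t-j}-\dot\rho_{t-1}|,\qquad N_t=\max(|\dot\rho_{t-1}|,S_t).$$

Suppose both sequences satisfy the same regular equation at time $t$, one exactly and the other up to an error $\delta_t$. Then

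$$|\dot\zeta_{t-d+1}-\dot\rho_t|\le O(1/K)N_{t+1}+2\delta_t,\qquad \dot\rho_{t-1}=\dot\rho_t-\dot\zeta_t/\Lambda.$$

The other coordinates merely shift. Therefore

$$\big|\dot\rho_{t-1}-(1-\Lambda^{-1})\dot\rho_t\big|\le\frac{N_{t+1}}{2\Lambda},\qquad S_t\le\max\big(2^{-1/(2d)}N_{t+1},\,16\delta_t\big),\tag{7}$$

and so

$$N_t\le\max\big((1-\tfrac1{2\Lambda})N_{t+1},\,16\delta_t\big).\tag{8}$$

At a special time, $N_\tau=O(N_{\tau+1}+|\dot y|)$.

It follows that every itinerary has a unique orbit, which depends continuously on the itinerary and the weights. Comparison with the zero sequence bounds this orbit by a constant depending only on $d$. Hence $\zeta_{t-d+1}=\rho_t+c_t+O(1/K)$ at regular times. Summing, with $c_u=0$ at special times, gives

$$\rho_t=-\frac1\Lambda\sum_{u>t}(1-\Lambda^{-1})^{u-t-1}c_u+O(1/K).\tag{9}$$

If $|\rho_t|\le6$ throughout, the cutoffs are inactive. The orbit is then a true orbit of Eq. (1) provided that, at each special time,

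$$\Phi:=\rho_\tau-g^*_\tau(W_\tau)=0 .$$

Relative perturbations $v_t=\delta x_t/\bar x_t$ obey $\sum_{j=0}^d\alpha_{t,j}v_{t-j}=0$. Here $\alpha_{t,0}=-1/\Lambda$ and

$$\alpha_{t,j}=\frac{\partial g}{\partial\zeta_{t-j}}-\frac{\partial g}{\partial\zeta_{t-j+1}}+\frac{\delta_{j1}}{\Lambda}\frac{\partial g}{\partial\rho_{t-1}},\qquad1\le j\le d,$$

where $g$ is the branch in use and derivatives in absent variables are zero. With $a_0=0$, we have $\alpha_{t,j}=a_j+O(\eta)$ at regular times and $\alpha_{\tau,j}=(y-40)a_j+O(\eta)$ at special times. The error terms have Lipschitz constant $O(\eta)$ in $W_t$.

For $1\le k\le d$, let $\mathsf T_k$ be the band matrix whose row $t$ has the entry $\alpha_{t,j}K_k^{\,j-k}/a_k$ in column $t-j+k$. By Eq. (2), each regular row differs from that of the identity by at most $1/8$ in $\ell^1$.

Suppose there is a single special time $\tau$. A Neumann series gives a unique bounded $v$ with $v_\tau=1$ and $(\mathsf T_kv)_t=0$ for $t\ne\tau$. It satisfies $|v_t|\le8^{-\lceil|t-\tau|/d\rceil}$. Define the $k$th *tangency function*

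$$m_k=(\mathsf T_kv)_\tau=\sum_{j=0}^d\alpha_{\tau,j}V_{kj},\qquad V_{kj}=K_k^{\,j-k}v_{\tau-j+k}/a_k.\tag{10}$$

The matrix $(a_jV_{kj})_{k,j\ge1}$ has unit diagonal and off-diagonal row sums at most $1/80$. So $(V_{kj})_{k,j\ge1}$ has a bounded inverse. Also, $m_k=A_k(y-40)+O(\eta)$, where $A_k=\sum_ja_jV_{kj}\in[0.9,1.1]$. For two itineraries, the Neumann series gives

$$\dot m_k=A_k\dot y+O(\eta)\sum_t8^{-|t-\tau|/d}\Delta_t,\tag{11}$$

where $\Delta_t=N_t$ if they use the same branch at time $t$, and $\Delta_t=1$ otherwise.

**Lemma 3 (Exact Tangencies).** *For each $k$ and $\tau$ there is an itinerary with the single special time $\tau$, and with $c_t=0$ for $t<\tau$, whose orbit has $\Phi=m_k=0$ and $|\rho_t|\le2$ for all $t$.*

*Proof.* For each choice of future branches, exactly one $y$ gives $m_k=0$. By Eq. (11) it depends continuously on the future, and $y=40+O(\eta)$. With this $y$, the residual $\Phi=\rho_\tau+O(\eta)$ is a continuous function of the future.

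We first show that $\Phi$ is monotone in the following sense. There is $m_0=m_0(d)$ such that, if two futures agree up to time $m\ge\tau+m_0$ and $\dot\rho_m\ge1/20$, then $\dot\Phi>0$.

Go backward from $m$ using Eq. (7). As long as $S_{t+1}>\dot\rho_t$, the quantity $S$ decays geometrically while $\dot\rho$ changes by $O(1/\Lambda)$ per step. So $S_{t+1}\le\dot\rho_t$ within $m_0$ steps. From then on this inequality is preserved, and $\dot\rho_{t-1}\ge(1-2/\Lambda)\dot\rho_t$. Consequently

$$\dot\rho_\tau\ge\tfrac1{40}(1-2/\Lambda)^{m-\tau},\qquad N_{t+1}\le(1-2/\Lambda)^{\tau-t}\dot\rho_\tau\quad(\tau\le t\le m-m_0).$$

For $t\le\tau$ we have $N_t=O(\dot\rho_\tau+|\dot y|)$. The times after $m-m_0$ add $O(8^{-(m-\tau)/d})=O(\dot\rho_\tau)$ to the sum in Eq. (11). That sum is therefore $O(\dot\rho_\tau+|\dot y|)$. Since $\dot m_k=0$, we get $\dot y=O(\eta)\dot\rho_\tau$, and then $\dot\Phi=(1+O(\eta))\dot\rho_\tau>0$.

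Call a word of branches on $(\tau,m]$ *balanced* if every continuation with $\rho_m\ge1$ has $\Phi>0$ and every continuation with $\rho_m\le-1$ has $\Phi<0$. By Eq. (9), the word of $m_0$ zeros is balanced.

Given a balanced word, consider its continuation by zeros, which has $\rho_m=O(1/K)$. Suppose this continuation has $\Phi\ge0$. By monotonicity, every continuation with $\rho_m\ge1/10$ has $\Phi>0$. Append $B=\lceil\Lambda/50\rceil$ copies of the branch $20$. Equation (9) gives

$$|\rho_m-0.98\rho_{m+B}+0.4|\le0.02.$$

Thus $\rho_{m+B}\ge1$ implies $\rho_m\ge1/10$, and $\rho_{m+B}\le-1$ implies $\rho_m\le-1$. The longer word is balanced. If instead $\Phi<0$, use the branch $-20$.

Each balanced word has continuations with either sign of $\Phi$, namely the constant ones $\pm20$. By continuity the limiting future has $\Phi=0$. It then has $|\rho_m|<1$ at the end of every block, and Eq. (9) gives $|\rho_t|\le2$ at all times. ∎

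Each tangency can cancel one coefficient of a cycle's characteristic polynomial. It remains to cancel them all at once.

**Lemma 4 (Closing).** *Arbitrarily small changes in the input weights of $d$ neurons produce periodic orbits of arbitrarily large minimal period with nilpotent Jacobian. These orbits satisfy $|\rho_t|\le5$.*

*Proof.* Let $\tau_j=t_1+j(M+1)$. Let $\mathcal I_j$ be the itinerary of Lemma 3 for $k=j$ and $\tau=\tau_j$, and keep its value of $y$ fixed from now on. Let $\xi_j\in\mathbb R^{d+1}$ be a change in the input weights of the neuron marking $\tau_j$. For the itinerary $\mathcal I_j$ write

$$\Psi_j(\xi)=(\Phi^{(j)},m_1^{(j)},\dots,m_d^{(j)}).$$

First let $\xi_j$ act only on $g^*_{\tau_j}$. This changes neither the orbit nor $V$. To first order it adds to $f$ the function $s\beta_i\operatorname{sech}^2h_i$ times an arbitrary affine function. So it changes the value and gradient of $f$ at the special state arbitrarily. By Eq. (10), the resulting linear map $\mathcal L_j$ from $\xi_j$ to the change in $\Psi_j$ is invertible. Equation (3) shows that in the tube

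$$h_i(X_t)=(1+o(1))h_i(\bar X_t)+O((\log n)^C).$$

The marking condition therefore gives $\|\mathcal L_j^{-1}\|\le e^{3n^{2\gamma}}$.

Now consider all the other effects. Any $\xi_i$ changes any branch by at most $n^C|\xi_i|$ in $C^1$. For $i\le j$ the change is at most $e^{-n^{3\gamma}}|\xi_i|$ at all regular times in $[\tau_j-M,\tau_j+n]$. For $i<j$ this also holds at $\tau_j$.

By Eq. (8), changes after time $\tau_j+n$ affect the orbit before $\tau_j+n/2$ only through a factor $e^{-n/(5\Lambda)}$. Changes before $\tau_j-M$ do not affect the later orbit. Rows more than $M$ steps from $\tau_j$ enter $V$ with weight $O(8^{-M/d})$. Hence, for small $\xi$ and some $c>0$,

$$|\Psi_j(\xi)-\Psi_j(0)-\mathcal L_j\xi_j|\le e^{-cn^{3\gamma}}\sum_{i\le j}|\xi_i|+n^C\sum_{i>j}|\xi_i|+C_n|\xi|^2.\tag{12}$$

Put $\ell_j=\ell e^{-4jn^{2\gamma}}$, with $\ell>0$ as small as we please. Let the two coordinates of $\mathcal L_j\xi_j$ that correspond to $\Phi^{(j)}$ and $m_j^{(j)}$ range over $[-\ell_j,\ell_j]$. Fix each remaining coordinate at $\pm\ell_j$, with the sign of the corresponding entry of $\Psi_j(0)$, or either sign if that entry is zero. This defines a $2d$-dimensional box of parameters.

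On this box the right side of Eq. (12) is at most $\ell_j/4$. So $|m_k^{(j)}|\ge\ell_j/2$ for $k\ne j$. Each of the $2d$ functions $\Phi^{(j)}$ and $m^{(j)}_j$ takes strictly opposite signs on its own pair of faces.

For large $L$, cut out the part of each $\mathcal I_j$ within $L$ steps of $\tau_j$. Translate these pieces by multiples of $t_2-t_1$ and join them by zeros. This gives a periodic itinerary whose period $q$ is a multiple of $t_2-t_1$, with $d$ special times per period. Its orbit is periodic, and Eq. (9) gives $|\rho_t|\le5$. As $L\to\infty$, the orbit near the $j$th special time converges to that of $\mathcal I_j$, uniformly on the box.

Let $\mathsf M$ be the product over one period of the companion matrices defined by the $\alpha_{t,j}$. Let $\mathsf T_k(\phi)$ be the cyclic $q\times q$ version of $\mathsf T_k$, with $K_k$ replaced by $Z=K_ke^{i\phi}$. Then

$$\det(I-Z^q\mathsf M)=\pm(\Lambda a_kZ^k)^q\det\mathsf T_k(\phi).\tag{13}$$

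Indeed, both sides equal $\det(I-Z\mathsf B)$, where $\mathsf B$ is the block-cyclic matrix of the companion matrices. The right side is obtained by eliminating the shift coordinates. It follows that the $k$th coefficient of the characteristic polynomial of $\mathsf M$ is a fixed nonzero multiple of the real number

$$C_k=\frac1{2\pi}\int_0^{2\pi}\det\mathsf T_k(\phi)\,d\phi .$$

The regular rows and columns of $\mathsf T_k(\phi)$ form a matrix $I-\mathsf E(\phi)$ with $\|\mathsf E\|_\infty\le1/8$. Expand

$$\log\det(I-\mathsf E)=-\sum_{l\ge1}\frac{\operatorname{tr}\mathsf E^l}{l}.$$

A closed path contributes a $\phi$-dependent term only if it winds around the cycle, which takes at least $q/d$ steps. Hence this determinant equals $G_k(1+O(q8^{-q/d}))$, where $G_k>0$ is its value at $\phi=0$.

Expand the $d\times d$ Schur complement on the special times in the same way. Its off-diagonal entries are $O(8^{-L/d})$, and its diagonal entries tend to $m_k^{(j)}$. Therefore, uniformly on the box,

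$$\frac{C_k}{G_k\prod_{j\ne k}m_k^{(j)}}\longrightarrow m_k^{(k)}\qquad(L\to\infty).$$

For large $L$, these $d$ continuous functions and the $d$ residuals $\Phi$ of the periodic itinerary take opposite signs on their respective pairs of faces. By the Poincaré–Miranda theorem they have a common zero. At that parameter the orbit solves Eq. (1), and $\mathsf M$ is nilpotent.

Regular steps have invertible Jacobians, since $a_d\ne0$. So some special step is singular, and it is followed by at least $L$ nonsingular steps. The minimal period therefore exceeds $L$. ∎

Together these lemmas give our main result.

**Theorem (Dense Windows).** *Fix $d\ge2$, $s>0$, and a nonempty open set $\mathcal O\subset\mathbb R^d$. There are open sets $\mathcal V$ of weights, whose probability tends to one as $n\to\infty$, with the following properties.*

1. *For an open and dense subset of $\mathcal V$, the network has an attracting cycle whose basin meets $\mathcal O$. For a dense subset, such a cycle has all $d$ multipliers equal to zero.*
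2. *For a residual subset of $\mathcal V$, there are infinitely many attracting cycles whose basins meet $\mathcal O$.*
3. *No network in $\mathcal V$ has degree-$p$ persistent chaos on $\mathcal O$, for any $p\ge1$.*
4. *For every network in $\mathcal V$, uncountably many points of $\mathcal O$ have orbits that, from time $d+2$ on, expand every tangent vector exponentially.*

*Consequently, for every finite $s_0$, the expected Lebesgue measure of the set of gains $s\in(0,s_0]$ with persistent chaos on $\mathcal O$ tends to zero as $n\to\infty$.*

*Proof.* The Jacobian determinant of $F^{d+1}$ at $X_*$ is analytic in $\omega$. It is not identically zero, as one sees by giving a single neuron a nonzero weight on lag $d$. So it is nonzero for a dense set of $\omega\in\mathcal V$. Fix such an $\omega$.

On the initial segment of Lemma 2 this determinant has only finitely many zeros. We can thus choose the orbit $\bar x$ to start at a point where it is nonzero. Then $F^{d+1}(\mathcal O)$ contains a fixed neighborhood of $\bar X_{d+2}$, for all weights near $\omega$.

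Apply Lemma 4 and take a point of the resulting cycle at a time congruent to $t_1$ modulo $t_2-t_1$. Pull it back from time $t_1$ to time $d+2$ along the branch $c=0$, in the tube around the original orbit $\bar x$. Equations (7) and (8) apply there too, since they use only Eq. (4). The recursion behind Eq. (9) keeps $|\rho_t|\le6$, so the pullback is a true orbit of the perturbed network.

The zero sequence solves the unperturbed equations. Equation (8) therefore gives

$$N_{d+2}\le\max\Big(C\big(1-\tfrac1{2\Lambda}\big)^{t_1-d-2},\;n^C|\xi|\Big).$$

Choose $t_1$ large first, then $\ell$ small, and then $L$ large. The pullback then ends in $F^{d+1}(\mathcal O)$. Some point of $\mathcal O$ thus lands on the cycle.

Having a hyperbolic attracting cycle of minimal period above $L$ whose basin meets $\mathcal O$ is an open condition. We have shown that it is dense in $\mathcal V$ for every $L$. This proves the first claim, and Baire's theorem gives the second. A basin is open and its points have no positive exponent, which proves the third. The fourth follows from Lemma 2 and the infinitesimal form of Eq. (8). The last statement follows from Fubini's theorem and dominated convergence. ∎

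The scope of the theorem deserves two remarks. First, it concerns the limit of many neurons at any fixed dimension, however large. This is the direction in which Ref. [3] expected the degree of persistence to grow. The proof gives no practical bound on the required width, so it does not address the $32$-neuron networks that were simulated. It also allows an exceptional set of persistently chaotic networks whose probability tends to zero.

Second, $\mathcal O$ is specified before the weights are drawn, as it was in the survey. The theorem applies to finitely many sets at once. It therefore covers, simultaneously, all open sets containing a ball of a given radius in the cube $(-1,1)^d$. It does not exclude persistent chaos on a vanishingly small set tailored to the weights.

Nothing here contradicts the numerical observations, because a dense set of windows can be far too thin to sample. What fails is the inference from rare windows to open sets of chaos. For wide networks in any dimension, the statement that remains plausible is the one known for the quadratic family: chaos holds on a large measurable set of parameters, interlaced everywhere with periodic windows. Proving it would require an upper bound on the total measure of the windows, and that problem remains open.

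---

[1] M. V. Jakobson, Commun. Math. Phys. **81**, 39 (1981).

[2] J. Graczyk and G. Świątek, Ann. Math. **146**, 1 (1997); M. Lyubich, Acta Math. **178**, 185 (1997).

[3] D. J. Albers, J. C. Sprott, and J. P. Crutchfield, *Persistent chaos in high dimensions*, arXiv:nlin/0504040.

[4] D. J. Albers and J. C. Sprott, *Structural stability and hyperbolicity violation in high-dimensional dynamical systems*, arXiv:nlin/0408011.

[5] V. Chatziafratis, I. Panageas, C. Sanford, and S. Stavroulakis, *On scrambling phenomena for randomly initialized recurrent networks*, arXiv:2210.05212.

[6] D. G. Clark, *Lyapunov spectrum of random neural networks*, arXiv:2610.12426.

[7] E. Barreto, B. R. Hunt, C. Grebogi, and J. A. Yorke, Phys. Rev. Lett. **78**, 4561 (1997).

[8] S. E. Newhouse, Publ. Math. IHÉS **50**, 101 (1979); J. Palis and M. Viana, Ann. Math. **140**, 207 (1994).

[9] C. Bonatti, L. J. Díaz, and E. R. Pujals, Ann. Math. **158**, 355 (2003).

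[10] P. Berger, *Generic family with robustly infinitely many sinks*, arXiv:1411.6441.

[11] C. Bonatti and L. J. Díaz, Ann. Math. **143**, 357 (1996).

[12] R. Dujardin, arXiv:1610.01785; J. Taflin, arXiv:1702.02115.

[13] S. Aubry and G. Abramovici, Physica D **43**, 199 (1990).

[14] W. M. Schmidt, Trans. Amer. Math. Soc. **123**, 178 (1966).

[15] V. Bentkus, Theory Probab. Appl. **49**, 311 (2005).
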